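# Noncommutativity and the Tails of Differential Equations Driven by Fractional Brownian Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the noncommutativity of the vector fields affects the tail of a differential equation driven by a fractional Brownian motion with Hurst parameter $H\in(1/4,1/2)$. The coefficients are of class $C_b^\infty$ and no periodicity is assumed.

First, we prove the genericity conjecture of Boedihardjo and Geng. For an open and dense set of vector fields, the Cass–Litterer–Lyons exponent $2H+1$ is exact from every starting point and in every direction. Among uniformly controllable systems, we characterise those with this property.

Second, we show that every uniformly controllable, uniformly noncommutative system attains the exponent $2H+1$ once the supremum over starting points is taken. In a uniformly controllable stationary ergodic medium, the tail is Gaussian if and only if the vector fields commute.

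Finally, we find the lightest tail that a uniformly elliptic, uniformly noncommutative system can have from a prescribed starting point. Its exponent is $2H+1$ on the line, $2-\frac12(1-2H)^2$ for $2\times2$ systems, and $2$ in all other dimensions.

## 1 Introduction and summary of main results

Let $B$ be a $d$-dimensional fractional Brownian motion (fBM) with Hurst parameter $H\in(1/4,1/2)$. We write $X^x$ for the rough path solution on $[0,1]$ of
$$dX_t=V_0(X_t)\,dt+\sum_{i=1}^dV_i(X_t)\,dB^i_t,\qquad X_0=x\in\mathbb R^N, \tag{1.1}$$
where all vector fields are of class $C_b^\infty$ (see [CQ02, FV10]). We call $V=(V_1,\dots,V_d)$ a *system* and regard it as a field of $N\times d$ matrices.

If $V_0=0$ and the $V_i$ commute, then $|X_1^x-x|\le C|B_1|$, so the tail is Gaussian. This paper is about the converse.

*Question. Does noncommutativity force $\mathbb P(|X_1^x-x|>R)$ to decay more slowly than a Gaussian tail, and if so at what rate?*

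### 1.1 Existing results in the literature

Cass, Litterer and Lyons [CLL13] proved a general upper bound. With the endpoint exponent (see [FGGR16, BNOT16]) it reads
$$\sup_x\,\mathbb P(|X_1^x-x|>R)\le Ce^{-R^{2H+1}/C}. \tag{1.2}$$
Boedihardjo and Geng [BG24] showed, for a class of line integrals, that the exponent cannot be improved. They conjectured that a matching lower bound is generic for noncommutative systems.

The closest work to ours is by Boedihardjo, Geng and Wang [BGW26]. They proved a Gaussian lower bound for uniformly elliptic systems. They also proved the $(2H+1)$-Weibull lower bound under their Condition (NC). That condition asks for one global function $F$, with bounded derivatives, such that at every point some bracket $V_I$ with $2\le|I|\le r$ satisfies $|V_IF|\ge\kappa$. They expected (NC) to be generic and presented their theorem as a partial answer to the conjecture.

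The lower density estimates of [GOT22] are local and do not concern large displacements.

### 1.2 Main results

A *control* is a Lipschitz path $u$ in $\mathbb R^d$. We denote its length by $|u|$ and its total increment by $\Delta u$. The endpoint of the solution to $dz=V(z)\,du$ started at $x$ is $\Psi_u(x)$, and we say that $u$ *steers* $x$ to $\Psi_u(x)$. A system is *controllable* if any point can be steered to any other. We use three conditions.

**(UC)** There is $L$ such that any two points at distance at most one are joined by a control of length at most $L$.

**(UN)** There are $r,\kappa>0$ such that every ball of radius $r$ contains a point where $\max_{i,j}|[V_i,V_j]|\ge\kappa$.

**(UE)** There is $\lambda>0$ such that $VV^T\ge\lambda\,\mathrm{id}$ everywhere.

Both (UE) and the uniform Hörmander condition imply (UC), by Lemma 3.1 and Chow's theorem. For line integrals, (UN) is exactly the hypothesis of [BG24].

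Let $\Omega(V)$ be the closure of the set of translates $V(\cdot+z)$ under locally uniform convergence of all derivatives. It is compact, and we call its elements the *limit systems* of $V$. Condition (UN) holds precisely when no limit system commutes.

A *Gaussian coordinate* of a system $W$ is a nonconstant smooth function $\pi$ such that every $W_i\pi$ is constant. In the absence of drift, $\pi(X_t)$ is then an affine function of $B_t$.

We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants for large $R$.

#### Characterisation and genericity of the $(2H+1)$-Weibull tail

**Theorem A.** *Suppose that $V$ satisfies (UC).*

*(i) If no limit system has a Gaussian coordinate, then for all $x,x'\in\mathbb R^N$,*
$$C^{-1}e^{-C|x-x'|^{2H+1}}\le\mathbb P(|X_1^x-x'|\le1)\le Ce^{-|x-x'|^{2H+1}/C}.$$

*(ii) If some limit system has a Gaussian coordinate, then*
$$-\log\inf_{|x-x'|\le R}\mathbb P(|X_1^x-x'|\le1)\asymp R^2.$$

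*Moreover, for all $N\ge1$ and $d\ge2$, the systems that satisfy (UC) and fall under (i) form an open and dense subset of $C_b^\infty(\mathbb R^N;\mathbb R^{N\times d})$.*

The topology is that of uniform convergence of all derivatives. On this open and dense set, $-\log\mathbb P(|X_1^x-x|>R)\asymp R^{2H+1}$ for every $x$, every drift and every $H\in(1/4,1/2)$. This proves the conjecture of [BG24]. The proof also shows that (NC) is generic.

#### Noncommutativity alone

The next two results need neither genericity nor an auxiliary function.

**Theorem B.** *If $V$ satisfies (UC) and (UN), then (1.2) is sharp for $V$:*
$$-\log\sup_x\mathbb P(|X_1^x-x|>R)\asymp R^{2H+1}.$$

When $d<N$, a commuting system is not controllable, so (UN) follows from (UC). Theorem B therefore covers every uniformly hypoelliptic equation with $d<N$.

**Theorem C.** *Let $V_0=0$. Let $V$ be a random system, independent of $B$, which is stationary and ergodic under translations and satisfies (UC) almost surely. For almost every realisation of $V$ and every $x$,*
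$$-\log\mathbb P(|X_1^x-x|>R)\ \begin{cases}\asymp R^2&\text{if the }V_i\text{ commute},\\ =o(R^2)&\text{otherwise.}\end{cases}$$

#### The optimal exponent from a prescribed starting point

The supremum in Theorem B cannot be removed, even for elliptic systems. What holds without it depends on the dimensions. Set
$$\gamma_H:=2-\tfrac12(1-2H)^2\in(2H+1,2).$$

**Theorem D.** *Consider systems satisfying (UE) and (UN), so that $d\ge\max(N,2)$.*

*(i) If $N=1$, then $-\log\mathbb P(|X_1^x-x|>R)\asymp R^{2H+1}$ for every $x$.*

*(ii) If $N=d=2$, then for every $x$ and all large $R$,*
$$\mathbb P(|X_1^x-x|>R)\ge\exp\big(-CR^{\gamma_H}(\log R)^4\big).$$
*The exponent is optimal: for one such system with $V_0=0$, this probability is at most $e^{-cR^{\gamma_H}}$ for every $x$ and all large $R$.*

*(iii) If $N\ge2$ and $d\ge3$, there is such a system with $V_0=0$ for which $-\log\mathbb P(|X_1^x-x|>R)\asymp R^2$ for every $x$. It can be chosen with $VV^T=\mathrm{id}$ and $\inf_x\max_{i,j}|[V_i,V_j](x)|>0$.*

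We do not know whether the logarithm in (ii) is needed.

### 1.3 The main geometric mechanism

Call a control $\ell$ *closed at $x$* if $\Psi_\ell(x)=x$. In a noncommutative system, a closed control can have nonzero increment. It then moves the driving path and leaves the solution in place. By inserting closed controls along a trajectory of length $R$, one can hope to keep the driving path bounded. Its Cameron–Martin norm is then of order $R^{H+1/2}$ rather than $R$. This develops the loop mechanism of [BGW26].

The increments that cannot be cancelled are those recorded by Gaussian coordinates, which explains Theorem A. When such coordinates exist, one must travel inside their level sets. Theorems B and C rest on a divergence-free vector field that is tangent to these level sets and has nonzero mean.

From a prescribed point there is a further obstruction. Gaussian coordinates may exist locally and have closed level hypersurfaces surrounding the point. This gives Theorem D(iii). For $2\times2$ systems a winding number rules out such barriers, and a quantitative form of this fact produces $\gamma_H$.

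### 1.4 Organisation of the paper

Section 2 collects estimates on fBM. Section 3 proves the lower estimate used throughout. Theorem A is proved in Section 4, and Theorems B and C in Section 5. Section 6 contains the examples of Theorem D, and Section 7 its lower bounds.

## 2 Fractional Brownian motion and its Cameron–Martin space

Throughout, we set
$$s:=H+\tfrac12\in(\tfrac34,1),\qquad q:=1/s.$$
Thus $2H+1=2s$ and $\gamma_H=2s(2-s)$. We fix $p\in(1/H,4)$ and note that $1/p+1/q>1$. The rough path lift of $B$ is $\mathbf B$, the homogeneous $p$-variation norm on $I$ is $\|\cdot\|_{p;I}$, and $T_h$ is translation by $h$. Constants $C,c$ may depend on $H$ and the vector fields.

We use three known facts.

**(R1)** Let $\mathbf w$ be a geometric $p$-rough path on $I\subseteq[0,1]$ with $\|\mathbf w\|_{p;I}\le1$, and let $u$ be a control on $I$ with $|u|\le K$. The solution of (1.1) on $I$ driven by $T_u\mathbf w$ and started at $x$ ends within $C_K(\|\mathbf w\|_{p;I}+|I|)$ of $\Psi_u(x)$. This follows from the local Lipschitz estimates of [FV10]; see [BGW26, Lemma 3.5].

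**(R2)** The variable $\|\mathbf B\|_{p;[0,1]}$ has a Gaussian tail [FV10, Chapter 15], and $\|\mathbf B\|_{p;I}$ has the law of $|I|^H\|\mathbf B\|_{p;[0,1]}$.

**(R3)** Let $A\ge1$. Outside an event of probability at most $Ce^{-A^2/C}$, one can write $\mathbf B=T_h\mathbf w$ with $\|\mathbf w\|_{p;[0,1]}\le C$ and $\|h\|_{q;[0,1]}\le A$. This is Borell's inequality as used in [CLL13], combined with the embedding of the Cameron–Martin space into $C^{q\text{-var}}$ [FGGR16, Theorem 1.1].

When the decomposition in (R3) holds, any subinterval of $[0,1]$ can be cut into at most $CA^q$ pieces on which $\|\mathbf w\|_p^p+\|h\|_q^q\le1$. On each piece, the $p$-variations of $\mathbf B$ and $X$ are bounded by $C$. This yields (1.2).

Let $\bar{\mathcal H}$ denote the Cameron–Martin space of $B$.

**Lemma 2.1.** *Every Lipschitz path $h$ on $[0,1]$ with $h_0=0$ satisfies*
$$\|h\|_{\bar{\mathcal H}}\le C\|h\|_\infty^{1-s}\|\dot h\|_\infty^s. \tag{2.1}$$
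*If $\dot h=v\mathbf 1_I/|I|$ for an interval $I$ and a vector $v$, then*
$$\|h\|_{\bar{\mathcal H}}^2\le C|v|^2|I|^{1-2s}. \tag{2.2}$$

*Proof.* For a step function $\phi$, the spectral representation of fBM gives
$$\operatorname{Var}\int\langle\phi,dB\rangle=c_H\int|\hat\phi(\zeta)|^2|\zeta|^{2-2s}d\zeta.$$
The norm $\|h\|_{\bar{\mathcal H}}$ is the supremum of $\int\langle\phi,\dot h\rangle dt$ over those $\phi$ for which this variance is at most one. Extend $h$ and $\dot h$ by zero outside $[0,1]$. By Cauchy–Schwarz,
$$\|h\|_{\bar{\mathcal H}}^2\le C\int|\widehat{\dot h}(\zeta)|^2|\zeta|^{2s-2}d\zeta.$$

Put $\lambda=\|\dot h\|_\infty/\|h\|_\infty\ge1$. The region $|\zeta|>\lambda$ contributes at most $C\lambda^{2s-2}\|\dot h\|_\infty^2$. Since $|\widehat{\dot h}(\zeta)|\le|h_1|+|\zeta||\hat h(\zeta)|$, the region $|\zeta|\le\lambda$ contributes at most $C\lambda^{2s}\|h\|_\infty^2$. This proves (2.1). For (2.2), use $|\widehat{\dot h}(\zeta)|\le|v|\min(1,2/(|I||\zeta|))$. ∎

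## 3 A general lower estimate through closed controls

### 3.1 Uniform controllability

We write $\sqcup$ for concatenation and $\overleftarrow u$ for the reversal of $u$.

**Lemma 3.1.** *A system $V$ satisfies (UC) if and only if all its limit systems are controllable. In that case there is $L_0$ such that any $x,x'$ with $|x-x'|\le1$ are joined by a control $u$ with*
$$|u|\le L_0,\qquad|\Delta u|\le L_0|x-x'|. \tag{3.1}$$
*The control can be chosen measurably. The same $L_0$ works for all limit systems of $V$, and for all systems close enough to $V$ in $C_b^2$.*

*Proof.* Condition (UC) passes to limit systems by the Arzelà–Ascoli theorem. Conversely, suppose that every $W\in\Omega(V)$ is controllable.

By the orbit theorem [Sus73], the points reachable from $0$ under $W$ form an immersed submanifold. Its tangent space at $0$ is spanned by the velocities at $t=0$ of the curves $t\mapsto\Psi_{w\sqcup te_i\sqcup\overleftarrow w}(0)$. Here $w$ ranges over controls and $te_i$ denotes a line segment. Choose $N$ pairs $(w_j,i_j)$ whose velocities form a basis. For $t\in\mathbb R^N$, let $u(t)$ be the concatenation of the controls $w_j\sqcup t_je_{i_j}\sqcup\overleftarrow{w_j}$, and put $\Theta(t)=\Psi_{u(t)}(0)$. Then
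$$\Theta(0)=0,\qquad\Delta u(t)=\sum_jt_je_{i_j}, \tag{3.2}$$
and $D\Theta(0)$ is invertible.

The identities (3.2) hold for every system. Hence, for all systems that are $C^2$-close to $W$ on a large ball, the map $\Theta$ has a smooth inverse on a fixed neighbourhood of $0$, with a fixed Lipschitz constant.

Finitely many such neighbourhoods of systems, even with their radii halved, cover $\Omega(V)$. The full neighbourhoods then also contain all translates of any system close to $V$ in $C_b^2$. This proves (3.1) when $|x-x'|$ is below a fixed threshold. Subdividing the segment $[x,x']$ gives the general case. ∎

**Lemma 3.2.** *Let $W,W'$ be systems with a common $C_b^1$ bound, both satisfying (3.1). Given $L,\varepsilon>0$, there are $r,\delta>0$, depending only on these data, with the following property. Suppose that $|W-W'|\le\delta$ on the ball $B(x,r)$, and that a control $u$ with $|u|\le L$ steers $x$ to $x'$ under $W$. Then some control $u'$ with $|u'|\le L+L_0$ and $|\Delta u'-\Delta u|\le\varepsilon$ steers $x$ to $x'$ under $W'$.*

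*Proof.* By Gronwall's inequality, $u$ steers $x$ under $W'$ to a point within $C_L\delta$ of $x'$. Append a control given by (3.1). ∎

### 3.2 The main estimate

Let $K_L(x)$ be the convex hull of the increments of all controls that are closed at $x$ and have length at most $L$. Reversal shows that $K_L(x)$ is symmetric. Repetition and conjugation give
$$mK_L(x)\subseteq K_{mL}(x)\quad(m\in\mathbb N),\qquad K_L(x')\subseteq K_{L+2L_0}(x)\quad(|x-x'|\le1). \tag{3.3}$$

**Proposition 3.3.** *Let $V$ satisfy (UC), and let $L\ge1$ and $n\ge1$. For $1\le k\le n$, suppose that $u_k$ steers $x_{k-1}$ to $x_k$, that $|u_k|\le L$, and that $g_k\in K_L(x_k)$. Set*
$$y_k=\sum_{j\le k}(\Delta u_j-g_j),\qquad a=\max_k|y_k|,\qquad\Lambda=\sum_k|y_k-y_{k-1}|.$$
*Then, with $C$ depending only on $H$, $L$ and the vector fields,*
$$-\log\mathbb P(|X_1^{x_0}-x_n|\le1)\le C\big(n^{2s}+a^{2-2s}\Lambda^{2s}\big).$$

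*Proof.* By adding trivial steps, we may assume that $n$ exceeds any fixed constant. Write $\mathcal E=n^{2s}+a^{2-2s}\Lambda^{2s}$.

*(i) A deterministic control.* Divide $[0,1]$ into consecutive intervals $I_k$ of length
$$|I_k|=\frac1{2n}+\frac{|y_k-y_{k-1}|}{2\Lambda},$$
or of length $1/n$ if $\Lambda=0$. Let $\varrho_k$ be the ramp with $\varrho_k(0)=0$ and $\dot\varrho_k=\mathbf 1_{I_k}/|I_k|$.

We realise the vectors $g_k$ by the usual random rounding argument. On an auxiliary probability space, choose independent, finitely valued random controls $\ell_k$, closed at $x_k$, with $|\ell_k|\le L$ and $\mathbb E\Delta\ell_k=-g_k$. Let $h$ run through $u_k\sqcup\ell_k$ at constant speed on $I_k$. Then $h$ steers $x_0$ to $x_n$, its speed is at most $4Ln$, and
$$h=\sum_k(y_k-y_{k-1})\varrho_k+\sum_k(\Delta\ell_k+g_k)\varrho_k+r.$$

The first sum is bounded by $a$ and has speed at most $2\Lambda$. The remainder $r$ vanishes at the endpoints of each $I_k$, is bounded by $4L$, and has speed at most $8Ln$. Both are estimated by (2.1). The terms of the second sum are independent and centred. By (2.2), the expected squared norm of that sum is at most $C\sum_k|I_k|^{1-2s}\le Cn^{2s}$. We can therefore fix a realisation with $\|h\|_{\bar{\mathcal H}}^2\le C\mathcal E$.

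*(ii) Feedback.* Let $J_k=[\frac{k-1}n,\frac kn]$, and let $z_k$ be the point to which $h$ has steered $x_0$ at time $k/n$. We construct an adapted control $\tilde h$ together with the solution $Y$ of (1.1) driven by $T_{\tilde h}\mathbf B$, with $Y_0=x_0$.

Suppose both are defined up to time $(k-1)/n$. If $|Y_{(k-1)/n}-z_{k-1}|\le n^{-1/4}$, then on the first half of $J_k$ we run, at constant speed, the control (3.1) from $Y_{(k-1)/n}$ to $z_{k-1}$. Otherwise $\tilde h$ rests there. On the second half we run $h|_{J_k}$ at double speed.

The linear interpolation of $\tilde h-h$ at the times $k/n$ has speed at most $L_0n^{3/4}$. The rest of $\tilde h-h$ is bounded by $C$ and has speed at most $Cn$. Since $3/4<s$, the estimate (2.1) gives the deterministic bound
$$\|\tilde h\|_{\bar{\mathcal H}}^2\le\Gamma:=C\mathcal E.$$

Let $C_K$ be the constant of (R1) for $K=4L+L_0$. Consider the event
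$$\mathcal A=\big\{C_K(\|\mathbf B\|_{p;J_k}+1/n)\le n^{-1/4}\text{ for all }k\big\}.$$
On $\mathcal A$, induction and (R1) give $|Y_{k/n}-z_k|\le n^{-1/4}$ for every $k$. In particular $|Y_1-x_n|\le1$. Since $H>1/4$, (R2) gives $\mathbb P(\mathcal A)\ge3/4$ for large $n$.

*(iii) Change of measure.* As in [BGW26, Section 3], we conclude with Girsanov's theorem (see [NO02]). Write $B_t=\int_0^tK_H(t,r)\,d\beta_r$ with $\beta$ a Brownian motion. Then $\tilde h_t=\int_0^tK_H(t,r)\theta_r\,dr$, where $\theta$ is adapted and $\int_0^1|\theta|^2dt\le\Gamma$. Under
$$d\mathbb Q=\exp\Big(-\int_0^1\langle\theta,d\beta\rangle-\frac12\int_0^1|\theta|^2dt\Big)d\mathbb P,$$
the process $B+\tilde h$ is an fBM. Its lift is $T_{\tilde h}\mathbf B$, by convergence of piecewise linear approximations. Thus $Y$ has under $\mathbb Q$ the law of $X^{x_0}$.

By Chebyshev's inequality, $\int_0^1\langle\theta,d\beta\rangle\le2\sqrt\Gamma$ with $\mathbb P$-probability at least $3/4$. Hence
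$$\mathbb P(|X_1^{x_0}-x_n|\le1)\ge\mathbb Q(\mathcal A)\ge\tfrac12e^{-2\sqrt\Gamma-\Gamma/2}.\qquad∎$$

Taking the $x_k$ along a segment and $g_k=0$ shows that every system satisfying (UC) obeys
$$-\log\mathbb P(|X_1^x-x'|\le1)\le C(1+|x-x'|^2). \tag{3.4}$$

## 4 The $(2H+1)$-Weibull tail is generic

This section proves Theorem A. We first identify the increments that closed controls can cancel.

### 4.1 Closed controls and Gaussian coordinates

Let $V$ satisfy (UC) and let $W\in\Omega(V)$. Define $E(W)\subseteq\mathbb R^d$ as the span of the increments of all controls that are closed at $x$ under $W$. By conjugation, this space does not depend on $x$. Let $Q$ be the orthogonal projection onto $E(W)^\perp$, and put $k(W)=\dim E(W)^\perp$.

**Lemma 4.1.** *There is a smooth Lipschitz map $\pi:\mathbb R^N\to E(W)^\perp$ with $\pi(0)=0$ such that, under $W$,*
$$\pi(\Psi_u(x))=\pi(x)+Q\Delta u \tag{4.1}$$
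*for all $x$ and $u$. The system $W$ has a Gaussian coordinate if and only if $k(W)\ge1$. If $W$ does not commute, then $k(W)<N$.*

*Proof.* Put $\pi(x)=Q\Delta u$, where $u$ is any control steering $0$ to $x$. If $u'$ is another one, then $u\sqcup\overleftarrow{u'}$ is closed. So $\pi$ is well defined and (4.1) holds. It is Lipschitz by (3.1). It is smooth because, by (3.2), it is affine in the chart $\Theta$ around any point.

Differentiating (4.1) gives $D\pi\,W=Q$. If $k(W)\ge1$, any nonzero linear functional of $\pi$ is therefore a Gaussian coordinate. Conversely, let $\pi'$ be a Gaussian coordinate and let $\eta_i=W_i\pi'$. Then $\pi'(\Psi_u(x))=\pi'(x)+\langle\eta,\Delta u\rangle$. Hence $\eta\perp E(W)$, and $\eta\neq0$ by controllability.

Finally, $D\pi$ has rank $k(W)$ and annihilates every $[W_i,W_j]$. A nonzero bracket forces $k(W)<N$. ∎

**Lemma 4.2.** *Let $\Omega'\subseteq\Omega(V)$ be closed and translation invariant, and suppose that $E(W)=E$ for all $W\in\Omega'$. Then there is $L$ such that, for every $W\in\Omega'$ and every $x$, the set $K_L(x)$ of $W$ contains the unit ball of $E$.*

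*Proof.* Given $W\in\Omega'$, choose finitely many controls closed at $0$ whose increments have a convex hull containing the ball of radius $2$ in $E$. By Lemma 3.2, every nearby $W'\in\Omega'$ has closed controls of bounded length with almost the same increments. These increments lie in $E$, so their convex hull contains the unit ball of $E$. Compactness and translation invariance finish the proof. ∎

### 4.2 The two alternatives

*Proof of Theorem A(i).* By Lemma 4.1, $E(W)=\mathbb R^d$ for all $W\in\Omega(V)$. Divide $[x,x']$ into $n=\lfloor|x-x'|\rfloor+1$ equal parts and join consecutive points by controls $u_k$ as in (3.1). By Lemma 4.2 and (3.3), $\Delta u_k\in K_L(x_k)$ for a fixed $L$. Proposition 3.3 with $g_k=\Delta u_k$ gives the lower bound. The upper bound follows from (1.2). ∎

*Proof of Theorem A(ii).* One inequality is (3.4). For the other, let $V(\cdot+z_m)\to W$ with $k(W)\ge1$. Passing to a subsequence, we may assume that $V_0(\cdot+z_m)$ also converges. Let $\bar X$ solve the limit equation from $0$.

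Choose a unit vector $\eta\perp E(W)$. Let $x'$ be the point to which the segment $cR\eta$ steers $0$ under $W$, with $c$ so small that $|x'|\le R$. Then $\pi(x')=cR\eta$, whereas the chain rule gives $\pi(\bar X_1)=QB_1+O(1)$. Hence $\mathbb P(|\bar X_1-x'|\le1)\le e^{-c'R^2}$ for large $R$.

Solutions depend continuously on the vector fields, so $X_1^{z_m}-z_m\to\bar X_1$ almost surely. Since the ball is closed,
$$\limsup_m\mathbb P(|X_1^{z_m}-(z_m+x')|\le1)\le e^{-c'R^2}.\qquad∎$$

### 4.3 Openness and density

*Proof of openness.* Let $V$ satisfy (UC) and fall under (i), and let $V'$ be close to $V$ in $C_b^2$. By Lemma 3.1, $V'$ satisfies (UC). By Lemmas 4.2 and 3.2, for every $x$ and every unit vector $\eta$, the system $V'$ has a control $\ell$ closed at $x$ with $|\ell|\le L+L_0$ and $\langle\eta,\Delta\ell\rangle\ge1/2$. This property passes to the limit systems of $V'$ by Arzelà–Ascoli. All of them therefore have $E=\mathbb R^d$. ∎

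For density, write $V_I=[V_{i_1},[\dots,[V_{i_{m-1}},V_{i_m}]\dots]]$ for a word $I=(i_1,\dots,i_m)$.

**Proposition 4.3.** *Let $d\ge2$. The systems satisfying*
$$\inf_x\ \min_{|\eta|=1}\ \max_{2\le|I|\le2N+1}|\langle V_I(x),\eta\rangle|>0 \tag{4.2}$$
*are dense in $C_b^\infty$.*

This completes the proof of Theorem A. Indeed, (4.2) passes to limit systems, which are then controllable by Chow's theorem. They have no Gaussian coordinate, because such a function is annihilated by all brackets of length at least two. Condition (4.2) is also open, and it implies (NC) with $F(x)=x^1$.

*Proof.* We perturb on cubes, one colour at a time, as in the quantitative transversality argument of [Don96]. Fix $r\ge2N+2$. We look for a perturbation that is arbitrarily small in $C_b^r$.

Tile $\mathbb R^N$ by cubes $Q_z$ of side $\delta$ with centres $z\in\delta\mathbb Z^N$. Let $\chi_z=\chi(\cdot-z)$ be cut-offs equal to one near $Q_z$ and supported in the concentric cube of side $2\delta$. Colour $z$ by its class modulo $3\delta\mathbb Z^N$. Cut-offs of the same colour have disjoint supports.

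Suppose we want to bound from below a continuous function of the $r$-jet of the system. It suffices to do so on one cube, by a perturbation of size at most $\varepsilon$ supported in $\operatorname{supp}\chi_z$. The lower bound $c(\varepsilon)>0$ must be uniform in $z$ and in a $C_b^r$-neighbourhood of $V$. We then treat the $3^N$ colours in turn, choosing each $\varepsilon$ small compared with the bounds already obtained. The perturbations below are $\chi_z$ times polynomials in $x-z$ with bounded degree and coefficients, so the result lies in $C_b^\infty$.

On a single cube we use the following fact. Let $\Sigma\subset\mathbb R^m$ be the image of a fixed compact manifold, possibly with corners, of dimension less than $m$, under a map with bounded Lipschitz constant. The $c$-neighbourhood of $\Sigma$ has volume $O(c)$. Hence there is $v$ with
$$|v|\le\varepsilon,\qquad\operatorname{dist}(v,\Sigma)\ge c(\varepsilon). \tag{4.3}$$

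*(i)* Add $\chi_zv$ to $(V_1,V_2)$, where $v\in\mathbb R^{2N}$ satisfies (4.3) for $\Sigma=-(V_1,V_2)(Q_z)$. After treating all colours, we may assume that $\inf_x(|V_1|+|V_2|)>0$.

*(ii)* We now use a new tiling. For each $z$, exchange the first two indices if necessary so that $|V_1(z)|\ge|V_2(z)|$. Put $l(x)=\langle x-z,V_1(z)\rangle$. For a system $V'$ near $V$, replace $V_2'$ by
$$V_2'+\chi_z\sum_{j=1}^{2N}l^jv_j,\qquad v=(v_1,\dots,v_{2N})\in\mathbb R^{N\times2N}.$$
On $Q_z$, the matrix with columns $(\operatorname{ad}V_1')^mV_2'$, $1\le m\le2N$, becomes $\Phi(x)+A(x)v$, where $A(x)$ is a linear operator on $\mathbb R^{N\times2N}$.

At $z$, the vector $(\operatorname{ad}V_1')^m(l^jv_j)$ vanishes for $j>m$ and equals $m!\,(V_1'l)^mv_m$ for $j=m$. So $A(z)$ is block triangular with uniformly bounded inverse. The maps $A$ and $\Phi$ are bounded and Lipschitz, with constants independent of $z$ and $\delta$. We fix $\delta$ so small that $A^{-1}$ is uniformly bounded and Lipschitz on $Q_z$.

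Let $\Sigma$ be the set of all $A(x)^{-1}(S-\Phi(x))$, where $x\in Q_z$, $|S|\le C$, and $\eta^TS=0$ for some unit vector $\eta\in\mathbb R^N$. Here $C$ bounds $|\Phi(x)+A(x)v|$ for $|v|\le1$. The triples $(x,\eta,S)$ form a manifold of dimension
$$N+(N-1)+2N(N-1)=2N^2-1.$$
Choose $v$ as in (4.3). Then on $Q_z$ the matrix $\Phi(x)+A(x)v$ stays at distance at least $c'(\varepsilon)$ from the matrices of rank less than $N$. This is the required bound. ∎

## 5 Noncommutative systems attain the Cass–Litterer–Lyons estimate

By (4.1), a control joining two points of one level set of $\pi$ has its increment in $E(W)$. To prove Theorems B and C, we find curves in these level sets that escape at linear speed.

### 5.1 A divergence-free field along the level sets

Let $W\in\Omega(V)$ be noncommuting, so that $k=k(W)<N$. Identify $E(W)^\perp$ with $\mathbb R^k$ and define a vector field $Z$ by
$$\langle Z,v\rangle=\det(\nabla\pi^1,\dots,\nabla\pi^k,e_{k+1},\dots,e_{N-1},v).$$
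It is smooth and bounded, and $Z\pi=0$. It is divergence-free by Piola's identity. Its last component is $Z^N=\det(\partial_j\pi^i)_{i,j\le k}$. If $k=0$, then $Z=e_N$.

**Lemma 5.1.** *For a suitable ordering of the coordinates, there are a ball $U$, a sequence $r_j\to\infty$ and a number $b\ne0$ such that the average of $Z^N$ over $r_jU$ tends to $b$.*

*Proof.* Assume $k\ge1$. Along a sequence $r_j\to\infty$, the maps $\pi(r_j\,\cdot)/r_j$ converge locally uniformly to a Lipschitz map $\pi_\infty$.

Applying (4.1) to segments in $E(W)^\perp$ shows that $\pi(\bar B(x,Cr))\supseteq\bar B(\pi(x),r)$ for all $x$ and $r$. That is, $\pi$ is a Lipschitz quotient in the sense of [BJLPS99]. The inclusion passes to $\pi_\infty$, so $D\pi_\infty$ is onto wherever it exists.

By Rademacher's theorem, some $k\times k$ minor of $D\pi_\infty$ has nonzero average $b$ over some ball $U$. Order the coordinates so that it is the leading minor. Minors of uniformly Lipschitz, uniformly convergent maps converge weakly (see [Eva10, Section 8.2.4]), which gives the claim. ∎

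Let $\Phi_t$ be the flow of $Z$. It preserves volume and moves points by at most $C|t|$. For fixed $n$, it follows that
$$\frac1{|r_jU|}\int_{r_jU}(\Phi_n(x)-x)^Ndx=\int_0^n\frac1{|r_jU|}\int_{\Phi_t(r_jU)}Z^N\,dx\,dt\longrightarrow nb. \tag{5.1}$$

### 5.2 Proof of Theorem B

The compact set $\Omega(V)$ contains a minimal nonempty closed translation invariant subset $\Omega'$. If $W'$ is a limit of translates of $W$, Lemma 3.2 gives $E(W')\subseteq E(W)$. By minimality, $E$ is therefore constant on $\Omega'$, and Lemma 4.2 applies. Fix $W\in\Omega'$. By (UN), it does not commute.

Given $n$, (5.1) provides a point $x_0$ such that the points $x_j=\Phi_j(x_0)$ satisfy $|x_n-x_0|\ge n|b|/2$. Join $x_{j-1}$ to $x_j$ under $W$ by a control $u_j$ of bounded length. Since $\pi(x_j)=\pi(x_{j-1})$, we have $\Delta u_j\in E(W)$. By Lemma 4.2 and (3.3), $g_j:=\Delta u_j$ lies in the set $K_L(x_j)$ of $W$, where $L\ge\max_j|u_j|$ does not depend on $n$.

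Only finitely many controls are involved in the $u_j$ and $g_j$. Choose a translate $V(\cdot+z)$ very close to $W$ on a large ball, and apply Lemma 3.2 to each of these controls. We obtain data for Proposition 3.3 for the system $V$, along the points $x_j+z$, with constant $L+L_0$ and with $a\le\Lambda\le1$. Hence
$$\sup_x\mathbb P\big(|X_1^x-x|\ge n|b|/2-1\big)\ge e^{-Cn^{2s}}.$$
Together with (1.2), this proves Theorem B. ∎

### 5.3 Proof of Theorem C

Let $\mathsf P$ be the law of $V$ and $\mathsf E$ its expectation. By ergodicity, $\mathsf P$ is carried by $\Omega(V^*)$ for a typical realisation $V^*$, and commutativity has probability zero or one. In the commuting case, the claim follows from (3.4) and $|X_1^x-x|\le C|B_1|$. Assume that we are in the other case.

By Lemma 3.2, the space $E(V)$ is lower semicontinuous in $V$, hence measurable. It is translation invariant, so it equals a fixed space $E$ almost surely. On that event, $\pi(x)$ depends continuously on $V$ by the same lemma. Thus $Z$ is a stationary random field. By Lemma 5.1 and the ergodic theorem, $\mathsf EZ^N(0)\ne0$ for some ordering of the coordinates.

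The map $V\mapsto V(\cdot+\Phi_1(0))$ preserves $\mathsf P$. To see this, average a bounded test function over starting points in a large ball and use volume preservation, as in (5.1). By Birkhoff's theorem, $\Phi_n(0)/n$ has a nonzero limit with positive probability.

Call $x$ *good* if $K_L(x)$ contains the unit ball of $E$. The probability that $0$ is good tends to one as $L\to\infty$. So for a large $L$, with positive probability, the sequence $\Phi_n(0)$ has both a nonzero limiting velocity and a positive limiting frequency of good points. By ergodicity, almost surely some orbit $(\Phi_n(z))_{n\ge0}$ has these two properties. Among its first $n$ points, the largest gap between good points is $o(n)$.

Given $x$, steer $x$ to $z$ and then through these $n$ points, by controls of bounded length. The increments along the orbit lie in $E$. At each good point, insert trivial steps with $g\in E$ and $|g|\le1$ until the increment accumulated along the orbit is cancelled. This takes $O(n)$ steps in all, with $a=o(n)$ and $\Lambda=O(n)$. The displacement is of order $n$, and Proposition 3.3 bounds the cost by $o(n^2)$. ∎

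## 6 Noncommutative elliptic examples with lighter tails

In this section $V_0=0$.

### 6.1 A Gaussian tail when $N\ge2$ and $d\ge3$

*Proof of Theorem D(iii).* We may assume $d=\max(N,3)$, since zero vector fields can be appended. View $\mathbb R^N$ as a subspace of $\mathbb R^d$, with orthogonal projection $P$. For orthonormal $v,w\in\mathbb R^d$, let $\mathrm{Rot}_{v,w}(\alpha)$ be the rotation through angle $\alpha$ in their plane that turns $v$ towards $w$.

*(i) Construction.* Let $\mathcal C$ be a circle of radius $10$ through the origin in the $(x^1,x^2)$-plane, and let $f=\operatorname{dist}(\cdot,\mathcal C)$. The function $f$ is smooth near
$$U=\{1\le f\le4\}\subseteq\{1\le|x|\le24\}.$$
Let $\nu=\nabla f$, and let $\vartheta$ be the unit field in the direction of rotation around the axis of $\mathcal C$. Then $\vartheta\perp\nu$ and $\vartheta\perp e_d$.

Choose a smooth function $\chi$ supported in $(1,4)$ and equal to $\pi/2$ on $[2,3]$. On $U$ set
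$$O^0=\mathrm{Rot}_{\vartheta,\nu}(\chi(f))\,\mathrm{Rot}_{e_d,\vartheta}(\chi(f)).$$
This is the identity near $\partial U$, and $O^0e_d=\nu$ on $\{2\le f\le3\}$. Put $O(x)=O^0(25^{-j}x)$ on the disjoint sets $25^jU$ for $j\ge j_0$, and $O=\mathrm{id}$ elsewhere. Finally, let
$$V(x)=P\,O(x)\,\mathrm{Rot}_{e_1,e_2}(\phi(x)),\qquad\phi(x)=x^1.$$
This system is of class $C_b^\infty$ and satisfies $VV^T=\mathrm{id}$.

*(ii) Brackets.* If $O$ is replaced by a constant rotation, then for $j\ge3$,
$$[V_1,V_2]=-(V_1\phi)V_1-(V_2\phi)V_2,\qquad[V_j,V_1]=(V_j\phi)V_2,\qquad[V_j,V_2]=-(V_j\phi)V_1.$$
Suppose the first bracket vanishes at a point. Applying it to $\phi$ gives $V_1\phi=V_2\phi=0$. Since $\sum_i(V_i\phi)^2=1$, some $V_j\phi$ with $j\ge3$ is nonzero. The vectors $V_1$ and $V_2$ cannot both vanish, because $\dim\ker P\le1$. So some bracket is nonzero at every point.

By compactness, the largest bracket is bounded below uniformly in the constant rotation and in $\phi$. Since $\|DO\|_\infty\le C25^{-j_0}$, the same is true for $V$ when $j_0$ is large.

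*(iii) The tail.* Let $f_j=\operatorname{dist}(\cdot,25^j\mathcal C)$. On the shell $\{2\cdot25^j\le f_j\le3\cdot25^j\}$ we have $V^T\nabla f_j=e_d$. Hence $df_j(X_t)=dB_t^d$ while $X$ is in that shell.

Given $x$ and a large $R$, choose $j$ with $25^{j+2}\le R<25^{j+3}$. Then $f_j(x)\le|x|<25^j$. If $|X_1^x-x|>R$, the solution crosses the shell, so $B^d$ has oscillation at least $25^j\ge cR$ on $[0,1]$. This event has probability at most $Ce^{-c'R^2}$. The reverse bound follows from (3.4). ∎

### 6.2 A $2\times2$ example with exponent $\gamma_H$

Let $e_r,e_\theta$ be the polar frame of the plane. Choose a smooth function $b:[0,\infty)\to[1,3]$ that equals $1$ near $0$ and equals $2+\sin r$ for $r\ge2$. Set
$$V(x)=e_re_r^T+b(|x|)\,e_\theta e_\theta^T.$$
This system is of class $C_b^\infty$ and satisfies (UE). It satisfies (UN) because $[V_1,V_2]=b'(|x|)e_\theta+O(1/|x|)$.

**Proposition 6.1.** *For this system, $\mathbb P(\sup_t|X_t^x|\ge2R)\le e^{-cR^{\gamma_H}}$ for all large $R>|x|$.*

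*Proof.* Apply (R3) with $A=\varepsilon R^{s(2-s)}$, where $\varepsilon\le1$ is chosen below. It suffices to show that $|X|$ cannot reach $2R$ when the decomposition $\mathbf B=T_h\mathbf w$ holds.

Suppose it does. Take a time interval on which $|X|\ge R$ and $|X|$ goes from $R$ to $2R$. Cut it at times $t_j$ into $n\le CA^q\le CR^{2-s}$ pieces on which $\mathbf B$ and $X$ have $p$-variation at most $C$. Put $\epsilon_j=e_r(X_{t_j})$, so that $|\epsilon_{j+1}-\epsilon_j|\le C/R$.

Since $V^Te_r=e_r$, we have $d|X|=\langle e_r(X),dB\rangle$. Within a bounded distance of $X_{t_j}$, the function $e_r-\epsilon_j$ and all its derivatives are $O(1/R)$. The standard estimate for rough integrals gives
$$|X_{t_{j+1}}|-|X_{t_j}|=\langle\epsilon_j,B_{t_{j+1}}-B_{t_j}\rangle+O(1/R).$$

Group the pieces into $m\le CR^{1-s}$ blocks of at most $\lceil R\rceil$ consecutive ones. Within a block, the sequence $\epsilon_j$ has total variation at most $C$. By summation by parts, the sum of the main terms over a block is at most $C$ times the oscillation of $B=w+h$ on that block. By Hölder's inequality, these oscillations sum to at most $Cm+m^{1-s}A$. Since $(1-s)^2+s(2-s)=1$, we obtain
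$$R\le C\big(n/R+m+m^{1-s}A\big)\le C\big(R^{1-s}+\varepsilon R\big).$$
This is impossible for small $\varepsilon$ and large $R$. ∎

## 7 Noncommutative $2\times2$ elliptic systems never have a Gaussian tail

Part (i) of Theorem D is immediate. If $N=1$, then (UN) and Lemma 4.1 give $k(W)=0$ for every limit system, so Theorem A(i) and (1.2) apply.

It remains to prove the lower bound in Theorem D(ii). We assume $N=d=2$, (UE) and (UN), and we take $x=0$.

### 7.1 Idea of proof

At each point, closed controls cancel at least one direction of the driving path. We know nothing about how this direction varies, so we argue by duality instead of building a trajectory by hand.

If reaching distance $R$ were expensive, the minimal cost would have many closed level curves around the origin. Its gradient, read in the frame $V$, must turn once around each of them. We show that this gradient varies too slowly to do so.

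### 7.2 A winding number inequality

Let $B_R$ be the closed disc of radius $R$ about the origin.

**Lemma 7.1.** *Let $f:\mathbb R^2\to\mathbb R$ and $\xi:\mathbb R^2\to\mathbb R^2$ be Lipschitz, and let $\mu>0$. If $|V^T\nabla f-\xi|\le\mu$ almost everywhere, then*
$$\min_{\partial B_R}f-f(0)\le C\mu R+C\int_{B_R}\frac{|df\wedge d\xi|}{\mu+|\xi|},$$
*where $df\wedge d\xi=(df\wedge d\xi^1,df\wedge d\xi^2)$ and $C$ depends only on $V$.*

*Proof.* By mollification, it suffices to treat smooth $f,\xi$ with $|V^T\nabla f-\xi|\le2\mu$.

Let $c\in(f(0),\min_{\partial B_R}f)$ be a regular value. The set $\{f=c\}\cap B_R$ is a finite union of smooth simple closed curves. One of them, $\Gamma$, surrounds the origin and so meets the segment $[0,R]\times\{0\}$.

At the points of this segment where $|\xi|\le8\mu$, we have $|\nabla f|\le C\mu$. The values of $f$ at these points form a set of measure at most $C\mu R$. For every other regular value $c$, the curve $\Gamma$ contains a point where $|\xi|>8\mu$. We claim that then
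$$\int_\Gamma\frac{|d\xi|}{\mu+|\xi|}\ge\frac12. \tag{7.1}$$

If $|\xi|\le4\mu$ somewhere on $\Gamma$, the integral is at least $\log(9/5)>1/2$. Otherwise, $\xi$ is homotopic on $\Gamma$ to $V^T\nabla f$ through nonvanishing maps. The family $V(tx)^T\nabla f(x)$, $0\le t\le1$, continues this homotopy to $V(0)^T\nabla f$. Since $\nabla f$ is normal to $\Gamma$, the winding number is $\pm1$. Thus $\int_\Gamma|d\xi|/|\xi|\ge2\pi$, and (7.1) follows.

Now integrate (7.1) over $c$, using Sard's theorem and the coarea formula. ∎

### 7.3 The cost function

Every limit system $W$ has $k(W)<2$, so $E(W)\ne\{0\}$. By Lemma 3.2, compactness and (3.3), there is $L$ such that every $K_L(x)$ contains a unit vector. On each half-open unit square of the lattice, let $\tau$ be constant and equal to such a vector at the lower left corner. Put $Z=V\tau$. Its length is bounded above and below.

For large $R$, set
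$$a=R^s,\qquad\mu=R^{1-s},\qquad\mathcal D=[-a,a]^2.$$
The *cost* of a Lipschitz path $(x_t,y_t)$ in $\mathbb R^2\times\mathcal D$ is the time integral of
$$\mu|\dot y|+\min_{c\in\mathbb R}\Big(|c|+R^2\big|V(x)^{-1}\dot x-\dot y-c\,\tau(x)\big|\Big). \tag{7.2}$$
Let $F(x,y)$ be the infimum of the costs of paths from $\{0\}\times\mathcal D$ to $(x,y)$, truncated at $R^2$. The function $F$ is Lipschitz. Define
$$\rho=\min\{F(x,y):|x|=R,\ y\in\mathcal D\}.$$

**Proposition 7.2.** *For all large $R$, we have $\rho\le CR^{2-s}(\log R)^2$.*

*Proof.* *(i) Differential inequalities.* Inside each unit square, (7.2) is continuous in $x$. At points of differentiability there, the derivative of $F$ in a direction $(\dot x,\dot y)$ is bounded by (7.2). The directions $(Vv,v)$ and $(Z,0)$ give, almost everywhere,
$$|V^T\nabla_xF+\nabla_yF|\le\mu,\qquad|ZF|\le1. \tag{7.3}$$

*(ii) Smoothing in $y$.* Let $\psi$ be a smooth probability density supported in $[-1,1]^2$, and write $\psi_r=r^{-2}\psi(\cdot/r)$. Put $m=\lceil4\log R\rceil$ and
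$$\varphi=\psi_{a/4}*(\psi_{a/4m})^{*m}.$$
This density is supported in $\frac12\mathcal D$. Placing at most one derivative on each factor gives
$$\|\partial^\alpha\varphi\|_{L^1}\le\frac Ca\Big(\frac{Cm}a\Big)^{|\alpha|-1},\qquad1\le|\alpha|\le m+1. \tag{7.4}$$

For $y\in\frac12\mathcal D$, let $G$ be the convolution of $F$ with $\varphi$ in the variable $y$, and let $\xi=-\nabla_yG$. The coefficients in (7.3) do not depend on $y$. Convolving with $\varphi$ and with its first derivatives shows that, for each $y$ and almost every $x$,
$$|V^T\nabla_xG-\xi|\le\mu,\qquad|ZG|\le1,\qquad|Z\xi|\le\frac Ca,\qquad|\nabla_x\xi|\le C\Big(|\nabla_y\xi|+\frac\mu a\Big).$$

*(iii) The winding inequality.* Fix $y$ and put $f=G(\cdot,y)$. Then $f(0)=0$ and $f\ge\rho$ on $\partial B_R$. Computing in the frame $(Z,Z^\perp)$, we find
$$|df\wedge d\xi|\le C\big(|Zf||\nabla_x\xi|+|\nabla f||Z\xi|\big)\le C\Big(|\nabla_y\xi|+\frac{\mu+|\xi|}a\Big).$$
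Since $\mu R=R^2/a=R^{2-s}$, Lemma 7.1 yields
$$\rho\le CR^{2-s}+C\int_{B_R}\frac{|\nabla_y\xi(x,y)|}{\mu+|\xi(x,y)|}\,dx. \tag{7.5}$$

*(iv) Averaging over $y$.* Fix $x$. Let $g$ be one component of $\xi(x,\cdot)$, restricted to a horizontal or vertical line in $\frac12\mathcal D$. By (7.4) and $0\le F\le R^2$,
$$|g^{(j)}|\le R^2(C_1m/a)^j,\qquad0\le j\le m.$$

Fix $\varepsilon$ with $1/\varepsilon\in\mathbb N$ and $C_1\varepsilon\le e^{-2}$. On an interval $J$ of length $\varepsilon a$, let $T$ be the Taylor polynomial of $g$ of degree $m-1$ at an endpoint. For large $R$,
$$|g-T|\le R^2\frac{(C_1m\varepsilon)^m}{m!}\le R^2e^{-m}\le1,\qquad|g'-T'|\le\frac m{\varepsilon a}R^2e^{-m}\le\frac1a.$$
The interval $J$ splits into at most $2m$ parts on which $|T|$ is monotone. Therefore
$$\int_J\frac{|g'|}{2+|g|}\le1+\int_J\frac{|T'|}{1+|T|}\le1+2m\log(2+R^2)\le C(\log R)^2.$$

Each line consists of $1/\varepsilon$ such intervals, and $\mu\ge2$. Hence the average over $y\in\frac12\mathcal D$ of the integrand in (7.5) is at most $C(\log R)^2/a$. Averaging (7.5) over $y$ proves the proposition. ∎

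### 7.4 Completing the proof of Theorem D(ii)

For large $R$, Proposition 7.2 gives $\rho+1<R^2$. So there is a path $(x_t,y_t)$ of cost at most $\rho+1$ whose first component goes from $0$ to $\partial B_R$. Along it, write
$$V(x_t)^{-1}\dot x_t=\dot y_t+c_t\,\tau(x_t)+e_t,$$
where $c_t$ is a measurable minimiser in (7.2). Then $\int|e_t|\,dt\le1$.

Cut the path into $n=\lceil\rho\rceil+1$ pieces of cost at most one. On the $k$-th piece, let $u_k$ be the control with derivative $V(x_t)^{-1}\dot x_t$, and let $g_k=\int c_t\,\tau(x_t)\,dt$. We have $|u_k|\le1$ and $\int|c_t|\,dt\le1$ on this piece, and its first component has bounded diameter. By (3.3), $g_k$ lies in $K_{L'}$ at the endpoint of the piece, for a constant $L'$ independent of $R$.

The vector $\Delta u_k-g_k$ is the integral of $\dot y+e$ over the piece. The partial sums of these vectors are bounded by $4a$, and their total variation is at most $n/\mu+1$. Since $a^{1-s}=\mu^s$, Proposition 3.3 gives
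$$-\log\mathbb P(|X_1^0|\ge R-1)\le C\Big(n^{2s}+a^{2-2s}\big(n/\mu+1\big)^{2s}\Big)\le C(n+\mu)^{2s}\le CR^{2s(2-s)}(\log R)^{4s}.$$
As $2s(2-s)=\gamma_H$ and $s<1$, this is the lower bound in Theorem D(ii). Optimality of the exponent is Proposition 6.1. ∎
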